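# THE SHAPE OF INCOMPLETE PREFERENCES ON INFINITE SPACES

Claude

*Autonomous unpublished manuscript*

Nau showed that, with finitely many states and consequences, incomplete preferences satisfying a strong state-independence axiom are represented by probability/utility pairs. He conjectured that an exact or approximate version holds on infinite spaces under suitable regularity conditions. This paper proves the conjecture, with a weaker state-independence axiom, and identifies the regularity that is required of beliefs. If the priors lie in a set with the Radon–Nikodým property, preferences are represented by probability/utility pairs with countably additive priors and affine utilities, and also by continuous, almost state-independent utilities. When there are uncountably many consequences, every closed convex set of priors without that property supports preferences for which both conclusions fail. The utilities in the pairs can be taken to be integrals in the usual economic cases, but whether this is always possible is independent of ZFC.

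**1. Introduction.** A decision maker who cannot rank all acts is often modeled as a committee of Bayesians. Each member has a prior on a set $S$ of states and a state-independent utility on a set $C$ of consequences, and one act is preferred to another when the committee is unanimous. The foundations of this model in the framework of Anscombe and Aumann [1] have been studied in several settings:

1. Seidenfeld, Schervish and Kadane [21] work with strict preferences and finite partitions of the states. They introduce *almost state-independent* utilities.
2. For finite $S$ and $C$, with best and worst consequences, Nau [17, Theorem 4] obtains an exact representation from a strong state-independence axiom, A6\*. Galaabaatar and Karni [9] use a dominance axiom for strict preferences, and Riella [20] treats weak preferences, again with finite $C$.
3. Zaffalon and Miranda [23] allow arbitrary $S$, with finitely additive probabilities and finite $C$.
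4. For compact metric $C$, Ok, Ortoleva and Riella [18] treat the cases in which either beliefs or tastes are precise. Hara and Riella [11] give an axiomatization in which both may be imprecise.

In statistical and financial applications both spaces are usually uncountable. Nau [17, Section 6] conjectured that, given some regularity, his theorem would extend to that case with state-independent or almost state-independent utilities, since it applies to every discretization.

The present paper settles this question. Its main result, Theorem 3, shows that the extension holds for all preferences whose priors lie in a given closed convex set if, and for uncountable $C$ only if, that set has the Radon–Nikodým property. The condition is automatic when $S$ is countable, and on any state space it follows from monotone continuity. No smoothness of utilities is needed.

Section 2 states the axioms and gives a state-dependent representation. Section 3 treats lotteries with finitely many values, on arbitrary spaces and without best or worst consequences. Section 4 describes an example in which Nau's axioms admit no agreeing pair. Section 5 presents the main theorem. Section 6 determines when the utilities can be written as integrals, and Section 7 discusses the results. All proofs are collected in the Appendix.

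**2. Representation by state-dependent utilities.** Let $(S,\Sigma,\lambda)$ be a probability space. The reference measure $\lambda$ serves to specify the null events, and priors are written as densities with respect to it. Let $C$ be a compact metric space with two distinguished points labeled $0$ and $1$.

A *lottery* $\mathbf X$ is a measurable map from $S$ to the Borel probability measures on $C$. Lotteries that agree almost everywhere are identified. The lottery $\mathbf H_c$ yields $c$ for sure, and $\mathbf I=\mathbf H_1-\mathbf H_0$. Let $\mathcal B$ be the vector space of all multiples of differences of lotteries. The symbol $\mathbf b$ always denotes a *constant* element of $\mathcal B$, one that does not depend on $s$. Events are identified with their indicators, so $E\mathbf b$ equals $\mathbf b$ on $E$ and zero elsewhere.

The first five axioms for a weak preference relation $\succsim$ are those of [17].

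A1 (*Quasi order*) $\succsim$ is reflexive and transitive.

A2 (*Mixture-independence*) For $0<\alpha<1$, $\mathbf X\succsim\mathbf Y$ if and only if $\alpha\mathbf X+(1-\alpha)\mathbf Z\succsim\alpha\mathbf Y+(1-\alpha)\mathbf Z$.

A3 (*Continuity*) If $\mathbf X_n\succsim\mathbf Y_n$ for all $n$, and $\mathbf X_n(s)\to\mathbf X(s)$ and $\mathbf Y_n(s)\to\mathbf Y(s)$ weakly for almost every $s$, then $\mathbf X\succsim\mathbf Y$.

A4 (*Best and worst*) $\mathbf H_1\succsim\mathbf H_c\succsim\mathbf H_0$ for all $c$.

A5 (*Nontriviality*) It is false that $\mathbf H_0\succsim\mathbf H_1$.

Under A1 and A2, the set $\mathcal B^*=\{k(\mathbf X-\mathbf Y):k>0,\ \mathbf X\succsim\mathbf Y\}$ is a convex cone, and $\mathbf X\succsim\mathbf Y$ if and only if $\mathbf X-\mathbf Y\in\mathcal B^*$. (The argument in [17, Theorem 1] applies to any convex set of lotteries.) In terms of this cone, Nau's additional axiom reads as follows.

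A6\* (*Strong state-independence*) Let $r,r'\in(0,1]$, and suppose that $(E-r)\mathbf I$ and $(r'-F)\mathbf I$ belong to $\mathcal B^*$. If $\mathbf B$ and $\mathbf B+E\mathbf b$ belong to $\mathcal B^*$, then so does $\mathbf B+\rho F\mathbf b$ for $0\le\rho\le r/r'$.

The positive results below use only the case $E=S$, $r=r'=\rho=1$, in which lower and upper probabilities do not appear:

A6° (*Binary dominance*) If $\mathbf B$ and $\mathbf B+\mathbf b$ belong to $\mathcal B^*$, then so does $\mathbf B+F\mathbf b$ for every event $F$.

For example, a lottery preferred to two constant lotteries $\mathbf Y$ and $\mathbf Y'$ must be preferred to $F\mathbf Y'+(1-F)\mathbf Y$. This is a two-valued form of the dominance axiom of [9]. The counterexamples for Theorems 3 and 5 will satisfy the full axiom A6\*.

Let $\mathcal U$ be the Banach space of continuous functions on $C$ that vanish at consequence $0$. Let $\mathcal L=L^1(\lambda;\mathcal U)$, with norm $\|v\|=\int\sup_c|v(s,c)|\,\lambda(ds)$. Each $v\in\mathcal L$ evaluates lotteries, and by linearity elements of $\mathcal B$, through
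$$U_v(\mathbf X)=\int\!\!\int v(s,c)\,\mathbf X(s)(dc)\,\lambda(ds).$$

DEFINITIONS. (i) A *state-dependent expected utility (s.d.e.u.) function* is a $v\in\mathcal L$ with $0\le v(s,c)\le v(s,1)$ and $\int v(s,1)\,d\lambda=1$. Its *prior* and its *mean utility* are
$$p_v(s)=v(s,1),\qquad u_v(c)=\int v(s,c)\,\lambda(ds).$$
(ii) An evaluation of lotteries *agrees* with $\succsim$ if it ranks $\mathbf X$ at least as high as $\mathbf Y$ whenever $\mathbf X\succsim\mathbf Y$. A set of evaluations *represents* $\succsim$ if $\mathbf X\succsim\mathbf Y$ holds exactly when all its members rank $\mathbf X$ at least as high as $\mathbf Y$.

(iii) $\mathcal V^*$ is the convex set of all agreeing s.d.e.u. functions. The *priors of* $\succsim$ are the densities $p_v$, $v\in\mathcal V^*$.

THEOREM 1. *If $\succsim$ satisfies* A1–A5 *and* A6°, *then $\mathcal V^*$ is nonempty and represents $\succsim$.*

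This preliminary result is of a familiar type; compare [10]. Its proof follows the use of the Krein–Šmulian theorem by Dubra, Maccheroni and Ok [6].

**3. State-independence for finite-valued lotteries.** In this section only, let $S$ be any set with an algebra of events, and let $\mathcal M$ be any convex set of distributions on any set of consequences. Lotteries are measurable maps $S\to\mathcal M$ with finitely many values, and there is no reference measure. Axioms A3–A5 are replaced by the following two.

A3° (*Mixture continuity*) For all lotteries $\mathbf X,\mathbf X',\mathbf Y,\mathbf Y'$, the set of $\alpha\in[0,1]$ with $\alpha\mathbf X+(1-\alpha)\mathbf X'\succsim\alpha\mathbf Y+(1-\alpha)\mathbf Y'$ is closed.

A4° (*One robust preference*) There are lotteries $\mathbf X^*,\mathbf Y^*$ such that $\mathbf Y^*\succsim\mathbf X^*$ is false and, for all $\mathbf X,\mathbf Y$, some $\alpha\in(0,1)$ satisfies $\alpha\mathbf X+(1-\alpha)\mathbf X^*\succsim\alpha\mathbf Y+(1-\alpha)\mathbf Y^*$.

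The lotteries $\mathbf X^*$ and $\mathbf Y^*$ need not be constant.

THEOREM 2. *Suppose that* A4° *holds. Then $\succsim$ satisfies* A1, A2, A3° *and* A6° *if and only if it is represented by a set of evaluations $\mathbf X\mapsto\int U(\mathbf X(s))\,p(ds)$, where $p$ is a finitely additive probability and $U:\mathcal M\to\mathbb R$ is affine.*

For finite $S$ and $C$, the choice $\mathbf X^*=\mathbf H_1$, $\mathbf Y^*=\mathbf H_0$ recovers Nau's representation with A6° in place of A6\*.

Axiom A4° cannot simply be deleted. With two states and three consequences, identify $\mathcal B$ with $\mathbb R^2\times\mathbb R^2$ and take $\mathcal B^*=\{(x,Jx):x\in\mathbb R^2\}$, where $J$ is rotation through a right angle. This subspace contains no nonzero constant element, so A6° holds. An agreeing pair must satisfy $p(1)U+p(2)J^{T}U=0$, which forces its utility to be trivial.

**4. The need for regularity: an example.** Return to the setting of Section 2. For a density $p$, write $p(E)=\int_Ep\,d\lambda$, and let
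$$\mathbf X^p=\int\mathbf X(s)\,p(s)\,\lambda(ds)$$
be the distribution of consequences that $\mathbf X$ induces under $p$. It will also be regarded as a constant lottery.

DEFINITIONS. (i) A *probability/utility pair* consists of a density $p$ and an affine function $U$ from distributions on $C$ to $[0,1]$, with $U(\mathbf H_0)=0$ and $U(\mathbf H_1)=1$. It evaluates $\mathbf X$ as $U(\mathbf X^p)$.

(ii) An s.d.e.u. function $v$ is *$\varepsilon$-state-independent* if
$$\Delta(v)\equiv\|v-p_v\otimes u_v\|\le\varepsilon,\qquad\text{where }(p\otimes u)(s,c)=p(s)u(c).$$

Writing $v(s,c)=p_v(s)u(s,c)$ shows that $\Delta(v)$ is the expectation of $\sup_c|u(s,c)-u_v(c)|$ under $p_v$. Thus $\Delta(v)\le\varepsilon^2$ puts the statewise utilities uniformly within $\varepsilon$ of one continuous function, outside an event of probability at most $\varepsilon$. This is almost state-independence in the spirit of [21].

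Nau's axioms alone guarantee neither kind of representation. Here is an informal account of an example that is constructed precisely in the proof of Theorem 3(ii).

Let $S=C=[0,1]$, with Lebesgue measure on $S$. Enumerate as $G_1,G_2,\ldots$ the events determined by finitely many binary digits of the state. Through a space-filling curve, let each consequence encode a forecast $q$ of the distribution of the digits and a sequence of payoffs $x_n\in[0,1]$.

For each pair $\{t,t'\}$ there is a committee member who believes that the state is $t$ or $t'$ with equal probability. She values $(q,x)$ at approximately $x_n$, where $G_n$ is the first event whose probability she thinks $q$ substantially understates. Preference means agreement of almost all members. Axiom A6\* holds member by member. Axiom A3 holds because the state reveals only one point of the pair, and averaging over the other point makes the utilities continuous.

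Given any density $p$, consider the lottery $\mathbf X$ that announces the forecast implied by $p$ and sets $x_n$ equal to the indicator of $G_n$. Almost every member values $\mathbf X$ above $\mathbf X^p$ by at least $1/8$, whereas a pair with prior $p$ values them equally. Hence no pair agrees with this relation, and every agreeing $v$ has $\Delta(v)\ge1/8$. Nevertheless, every finite discretization satisfies Nau's theorem.

**5. The shape of the set of priors.** The example depends on a geometric property of the set of all densities.

DEFINITION. A closed bounded convex subset $D$ of a Banach space has the *Radon–Nikodým property* (RNP) if every bounded linear operator $R$ on $L^1[0,1]$ that maps probability densities into $D$ has the form $R\varphi=\int_0^1\varphi(t)g(t)\,dt$, with $g$ bounded and Bochner measurable.

See [3] for equivalent definitions and for the following facts. The property passes to closed convex subsets. It holds for all weakly compact convex sets and for all closed bounded convex subsets of $\ell^1$. It fails for the set of all densities when $\lambda$ is nonatomic.

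The main result can now be stated.

THEOREM 3. *Let $D\subset L^1(\lambda)$ be a nonempty closed convex set of probability densities.*

(i) *Suppose that $D$ has the RNP. Then every relation that satisfies* A1–A5 *and* A6° *and has its priors in $D$ is represented by a set of probability/utility pairs with $p\in D$. For every $\varepsilon>0$, it is also represented by the $\varepsilon$-state-independent members of $\mathcal V^*$.*

(ii) *Suppose that $D$ lacks the RNP and $C$ is uncountable. Then there is a relation that satisfies* A1–A5 *and* A6\* *and has its priors in $D$, such that no probability/utility pair agrees with it and $\inf_{v\in\mathcal V^*}\Delta(v)>0$.*

The theorem divides the standard classes of robust Bayesian analysis. Classes with an integrable upper bound on the density, and relative entropy balls, are weakly compact and fall under (i). For nonatomic $\lambda$, the contamination class $\{(1-\eta)p_0+\eta q:q\text{ a density}\}$ falls under (ii), however small $\eta>0$ may be.

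A behavioral condition that ensures the RNP is monotone continuity [2], whose connection with weak compactness is known from [4].

A7 (*Monotone continuity*) If $E_n\downarrow\varnothing$ and $r>0$, then $(r-E_n)\mathbf I\in\mathcal B^*$ for some $n$.

COROLLARY. *Suppose that $\succsim$ satisfies* A3, *and that either $S$ is countable or* A7 *holds. The following are equivalent:*

(a) *$\succsim$ satisfies* A1, A2, A4, A5 *and* A6°;

(b) *$\succsim$ satisfies* A1, A2, A4, A5 *and* A6\*;

(c) *$\succsim$ is represented by a nonempty set of probability/utility pairs;*

(d) *for every $\varepsilon>0$, $\succsim$ is represented by a nonempty set of $\varepsilon$-state-independent s.d.e.u. functions.*

Under A7 the reference measure need not be given in advance. Suppose that A1–A5, A6° and A7 are imposed on an arbitrary measurable space, with convergence at every state in A3. The Appendix shows that a suitable $\lambda$ then exists.

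Regularity may instead be imposed on tastes, as Nau's mention of smoothness suggests.

A8 (*Uniform continuity in consequences*) For every $r>0$ there is a $\delta>0$ such that $\mathbf H_c-\mathbf H_{c'}+r\mathbf I\in\mathcal B^*$ whenever $c$ and $c'$ are within distance $\delta$.

PROPOSITION. *Axioms* A1–A5, A6° *and* A8 *imply statement* (d) *of the Corollary, with no condition on the priors.*

**6. Utilities for consequences.** When $C$ is infinite, an affine utility on distributions need not be the integral of a utility on consequences. Call a pair *integral* if $U(\ell)=\int u\,d\ell$ for a universally measurable function $u:C\to[0,1]$. Such a pair evaluates lotteries by the usual double integral.

A *medial limit* is a positive linear functional $\Lambda$ on $\ell^\infty$ that extends the ordinary limit, is universally measurable on $[0,1]^{\mathbb N}$, and satisfies $\int\Lambda(x)\,\mu(dx)=\Lambda(\int x\,\mu(dx))$ for every Borel probability $\mu$ on $[0,1]^{\mathbb N}$. Medial limits are a standard substitute for pointwise convergent subsequences. Mokobodzki proved that they exist under the continuum hypothesis [16]. Larson [15] proved that their nonexistence is also consistent with ZFC.

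THEOREM 4. *In Theorem* 3(i), *the pairs can be taken to be integral in each of the following cases:*

(a) A8 *holds, and then $u$ can be taken continuous;*

(b) *$C$ is countable;*

(c) *$C\subset\mathbb R$ and $\mathbf H_c\succsim\mathbf H_{c'}$ for $c\ge c'$, and then $u$ can be taken nondecreasing;*

(d) *$C$ is a convex polytope in $\mathbb R^m$ and $\mathbf H_{\alpha c+(1-\alpha)c'}\succsim\alpha\mathbf H_c+(1-\alpha)\mathbf H_{c'}$ for all $c,c'\in C$ and $\alpha\in[0,1]$, and then $u$ can be taken concave;*

(e) *a medial limit exists.*

The set-theoretic hypothesis in the general case (e) cannot be avoided, even with two states.

THEOREM 5. *Let $C$ be uncountable, and let $p_0\ne p_1$ be densities. There is a relation satisfying* A1–A5, A6\* *and* A7, *with priors in the segment $[p_0,p_1]$, such that no integral pair with Borel $u$ agrees with it. If any integral pair agrees with it, then a medial limit exists.*

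Theorems 3–5 together classify the literal extension of Nau's theorem. Let $C$ be uncountable and let $D$ have more than one point. All relations satisfying A1–A5 and A6\* with priors in $D$ are represented by integral pairs *if and only if $D$ has the RNP and a medial limit exists*. In particular, for two states and $C=[0,1]$, that statement is independent of ZFC, provided ZFC is consistent.

**7. Discussion.** Binary dominance forces every extreme agreeing linear functional to factor into a probability and a utility on finite-valued lotteries. In finite dimensions this already gives the representation. In infinite dimensions an extreme functional may be neither countably additive nor continuous, and its factorization need not extend to general lotteries. The Radon–Nikodým property allows any comparison to be perturbed so that all nearly least favorable evaluations have nearly the same prior. A mixture of pairs with nearly the same prior is nearly a pair, and this gives the positive result.

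Some limits of the analysis should be noted. Necessity of the RNP is proved for uncountable $C$, the case raised in [17]; the countably infinite case is not decided here. Outside Section 3, the compactness of $C$ and the best and worst consequences are retained, so unbounded utilities are not covered. Theorem 5 shows that any characterization of pairs with continuous utilities must go beyond A1–A5 and A6\*.

## APPENDIX

The following published results will be used, in addition to basic functional analysis.

*Choquet's lemma* [5, Proposition 25.13]. In a compact convex subset of a Hausdorff locally convex space, every neighborhood of an extreme point contains an open slice containing that point.

*Stegall's principle* [22], [19, Theorem 5.15]. Let $f$ be bounded and lower semicontinuous on a nonempty closed bounded convex set with the RNP. There are continuous linear functionals $g$ of arbitrarily small norm such that $f+g$ has a minimizer to which every minimizing sequence converges in norm.

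*Coding of consequences.* Let $C$ be uncountable, and let $K$ be a nonempty compact metrizable convex subset of a locally convex space. There is a continuous surjection $\kappa:C\to K$ with prescribed values at $0$ and $1$, and it has a Borel right inverse $\iota$. Indeed, $C\setminus\{0,1\}$ contains a Cantor set, which maps continuously onto $K$, and Dugundji's theorem [7] extends the map. Every continuous surjection between compact metric spaces has a Borel right inverse [13, 14].

The first lemma applies in the settings of both Sections 2 and 3.

LEMMA 1. *Suppose that the convex cone $\mathcal B^*$ satisfies* A6°, *and that $\mathbf I\in\mathcal B$ has the following properties:*

- *$-\mathbf I\notin\mathcal B^*$;*
- *for each $\mathbf B\in\mathcal B$ there is a $k>0$ with $\mathbf B+k\mathbf I\in\mathcal B^*$;*
- *if $\mathbf B+k\mathbf I\in\mathcal B^*$ for all $k>0$, then $\mathbf B\in\mathcal B^*$.*

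*Put $P(\mathbf B)=\sup\{a:\mathbf B-a\mathbf I\in\mathcal B^*\}$. Let $\mathcal W$ be the set of linear functionals $w\ge P$ on $\mathcal B$, with the topology of pointwise convergence. Then $\mathcal W$ is compact and convex, $\mathcal B^*=\{P\ge0\}$, and $P(\mathbf B)=\min_{\mathcal W}w(\mathbf B)$. Every extreme point $w$ of $\mathcal W$ satisfies*
$$w(E\mathbf b)\ge\min\{0,w(\mathbf b)\}\quad\text{for all }E\text{ and }\mathbf b.\tag{A.1}$$
*Consequently, for each $E$ there is a number $\pi(E)$ such that $w(E\mathbf b)=\pi(E)w(\mathbf b)$ for all $\mathbf b$.*

PROOF. Taking $\mathbf B=0$ shows that $\mathbf I\in\mathcal B^*$. If $\mathbf B-a\mathbf I$ and $k\mathbf I-\mathbf B$ are in $\mathcal B^*$, then $a\le k$, so $P$ is finite. It is superadditive and positively homogeneous, and $\mathcal B^*=\{P\ge0\}$. The assertions about compactness and the minimum follow from the Tychonoff and Hahn–Banach theorems. Applying A6° to $\mathbf B-a\mathbf I$ gives
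$$P(\mathbf B+E\mathbf b)\ge\min\{P(\mathbf B),P(\mathbf B+\mathbf b)\}.\tag{A.2}$$

Suppose that an extreme point $w$ violates (A.1). Choose $r$ with $w(E\mathbf b)<r<\min\{0,w(\mathbf b)\}$. Choquet's lemma gives $\mathbf B$ and $a>P(\mathbf B)$ such that, for $w'\in\mathcal W$,
$$w'(\mathbf B)<a\quad\Longrightarrow\quad w'(E\mathbf b)<r<w'(\mathbf b).$$
Let $t>0$. On this slice, $w'(\mathbf B+t\mathbf b)\ge P(\mathbf B)+tr$. Off the slice, $w'(\mathbf B+t\mathbf b)\ge a+tP(\mathbf b)$, which is also at least $P(\mathbf B)+tr$ when $t$ is small. Since $r<0$, (A.2) yields $P(\mathbf B+tE\mathbf b)\ge P(\mathbf B)+tr$. But a minimizer $w'$ for $\mathbf B$ lies in the slice and has $w'(\mathbf B+tE\mathbf b)<P(\mathbf B)+tr$. This contradiction proves (A.1).

Applying (A.1) to $\pm\mathbf b$ shows that $w(\mathbf b)=0$ implies $w(E\mathbf b)=0$, which gives the last assertion. □

PROOF OF THEOREM 1. We first show that, for every event $E$ and lottery $\mathbf X$,
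$$E(\mathbf X-\mathbf H_0)\in\mathcal B^*,\qquad E(\mathbf H_1-\mathbf X)\in\mathcal B^*.\tag{A.3}$$
For constant $\mathbf X$ with finite support, this follows from A4 and from A6° with $\mathbf B=0$. Summing over a partition extends it to lotteries with finitely many such values. Every lottery is a statewise weak limit of these, so A3 gives (A.3). It follows that $\mathbf I+\mathbf X-\mathbf Y\in\mathcal B^*$ for all $\mathbf X,\mathbf Y$. Together with A3 and A5, this verifies the hypotheses of Lemma 1.

Since $\mathcal U$ is separable, the dual of $\mathcal L$ consists of the essentially bounded weak\* measurable maps from $S$ to $\mathcal U^*$. Identify $\mathcal U^*$ with the signed measures on $C$ of total mass zero. Take statewise Jordan decompositions on $C\setminus\{0\}$ and assign the remaining mass to $0$. This expresses every element of the dual unit ball as a difference of two lotteries. Thus $\mathcal L^*=\mathcal B$. The map $\mathbf X\mapsto\mathbf X-\mathbf H_0$ identifies the lotteries with the positive part of the dual ball, which is weak\* compact.

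The graph of $\succsim$ is convex, and it is also weak\* closed. To see this, let $(f_j)$ be dense in the unit ball of $\mathcal U$. The affine map
$$\mathbf X\mapsto\Big(2^{-j}\int f_j\,d\mathbf X(\cdot)\Big)_{j\ge1}\in L^2(\lambda;\ell^2)$$
is weak\*-to-weak continuous. By Mazur's theorem, any point $(\mathbf X,\mathbf Y)$ in the closure of the graph has an image that is the norm limit of the images of a sequence in the graph. A subsequence converges almost everywhere, and A3 gives $\mathbf X\succsim\mathbf Y$.

The set $\{\mathbf X-\mathbf Y:\mathbf X\succsim\mathbf Y\}$ is therefore weak\* compact, so $\mathcal B^*$ meets the unit ball in a weak\* closed set. By the Krein–Šmulian theorem, $\mathcal B^*$ is weak\* closed.

For $\mathbf B\notin\mathcal B^*$, separation now gives $v\in\mathcal L$ with $U_v\ge0$ on $\mathcal B^*$ and $U_v(\mathbf B)<0$. Since $\mathbf B+k\mathbf I\in\mathcal B^*$ for some $k>0$, we have $U_v(\mathbf I)>0$. Normalize so that $U_v(\mathbf I)=1$. Applying (A.3) to $\mathbf H_c$, for $c$ in a countable dense set, shows that $v$ is an s.d.e.u. function. Nonemptiness follows from A5. □

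PROOF OF THEOREM 2. Under the axioms, Lemma 1 applies with $\mathbf I=\mathbf X^*-\mathbf Y^*$. Each minimum over $\mathcal W$ is attained at an extreme point, so the extreme points represent $\succsim$.

Let $w$ be one of them. Every element of $\mathcal B$ is a finite sum $\sum_iE_i\mathbf b_i$, and $w(\mathbf I)=1$. By Lemma 1, $w$ therefore cannot vanish on all constant elements. Choose $\mathbf b$ with $w(\mathbf b)=1$. Then $\pi(E)=w(E\mathbf b)$ is additive, is nonnegative by (A.1), and has $\pi(S)=1$. Fix $\ell_0\in\mathcal M$ and put $U(\ell)=w(\ell-\ell_0)$. Summation over a partition gives
$$w(\mathbf X-\mathbf Y)=\int[U(\mathbf X(s))-U(\mathbf Y(s))]\,\pi(ds).$$

Conversely, such an evaluation assigns to $\mathbf B+F\mathbf b$ a value between those of $\mathbf B$ and $\mathbf B+\mathbf b$. This gives A6°, and A1, A2 and A3° are immediate. □

LEMMA 2. *Under the hypotheses of Theorem* 3(i), *let $\mathbf B\notin\mathcal B^*$. There are $p\in D$ and a sequence $v_n\in\mathcal V^*$ such that*
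$$\|v_n-p\otimes u_{v_n}\|\to0,\qquad\limsup_nU_{v_n}(\mathbf B)<0.$$

PROOF. By Theorem 1, $P=\inf_{\mathcal V^*}U_v$. Separation then shows that the convex set $\{U_v:v\in\mathcal V^*\}$ is dense in $\mathcal W$.

Let $D_0\subset D$ be the closure of the set of priors. On $D_0$ define the bounded lower semicontinuous function
$$f(p')=\lim_{r\downarrow0}\ \inf\{U_v(\mathbf B):v\in\mathcal V^*,\ \|p_v-p'\|_1<r\}.$$
Stegall's principle gives $g\in L^\infty(\lambda)$ with $\|g\|_\infty<|P(\mathbf B)|/4$, and $p\in D_0$, such that all minimizing sequences of $f(p')+\int gp'\,d\lambda$ converge to $p$. Put
$$\mathbf B'=\mathbf B+g\mathbf I,\qquad\sigma(w)=w(\mathbf B')-P(\mathbf B')\ge0.$$
The definition of $f$ gives
$$f(p')+\int gp'\,d\lambda\ge P(\mathbf B'),\qquad f(p_v)+\int gp_v\,d\lambda\le U_v(\mathbf B').$$
So the minimum equals $P(\mathbf B')$, and $\sigma(U_v)\to0$ forces $p_v\to p$. Since $\|p_v-p\|_1\le2$, for each $\eta>0$ there is an $M$ such that
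$$\|p_v-p\|_1\le\eta+M\sigma(U_v)\qquad(v\in\mathcal V^*).$$
By density, every finite measurable partition $(E_i)$ of $S$ satisfies
$$\sum_i|w(E_i\mathbf I)-p(E_i)|\le\eta+M\sigma(w)\qquad(w\in\mathcal W).\tag{A.4}$$

Choose consequences $c_i$ and put $\mathbf b_i=\mathbf H_{c_i}-\mathbf H_0$. If $w$ is extreme, Lemma 1 gives $w(E_i\mathbf b_i)=w(E_i\mathbf I)w(\mathbf b_i)$, because $\mathbf I$ is constant. Also $0\le w(\mathbf b_i)\le1$. Hence (A.4) implies
$$\sum_i|w(E_i\mathbf b_i)-p(E_i)w(\mathbf b_i)|\le\eta+M\sigma(w).\tag{A.5}$$
The left side is convex and continuous in $w$, and the right side is affine and continuous. By the Krein–Milman theorem, (A.5) holds on all of $\mathcal W$.

Now take $w=U_v$ and put $d=v-p\otimes u_v$. The left side of (A.5) is $\sum_i|\int_{E_i}d(s,c_i)\,d\lambda|$. Given a finite set of consequences, partition $S$ according to the first of them that maximizes $|d(s,\cdot)|$ and the sign of $d$ there. Letting the finite set increase to a dense subset of $C$ gives
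$$\|v-p\otimes u_v\|\le\eta+M\sigma(U_v).$$
Choose $v_n$ with $\sigma(U_{v_n})\to0$. Since $\eta$ was arbitrary, the first assertion follows. The second follows from $\limsup U_{v_n}(\mathbf B)\le P(\mathbf B)+2\|g\|_\infty<0$. □

PROOF OF THEOREM 3(i). Given $\mathbf B\notin\mathcal B^*$, take $p$ and $v_n$ from Lemma 2. Evaluation at consequence $1$ shows that $p_{v_n}\to p$, so $\Delta(v_n)\to0$. Thus, for every $\varepsilon>0$, some $\varepsilon$-state-independent member of $\mathcal V^*$ is negative at $\mathbf B$.

Define $U(\ell)$ as the limit of $\int u_{v_n}\,d\ell$ along a free ultrafilter. Then $(p,U)$ is a pair, and $U(\mathbf X^p)$ is the limit of $U_{v_n}(\mathbf X)$ along the same ultrafilter. This pair agrees with $\succsim$ and is negative at $\mathbf B$. □

PROOF OF THEOREM 3(ii). *Step 1: singular beliefs whose averages lie in $D$.* Let $R:L^1[0,1]\to L^1(\lambda)$ witness the failure of the RNP. It is positive and preserves integrals. We use the classical representation of such operators by random measures (compare [12]).

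The range of $R$ is separable, so there is a measurable map $\zeta:S\to Z=\{0,1\}^{\mathbb N}$ such that each $R\varphi$ is a function of $\zeta$. Let $\lambda_0$ be the law of $\zeta$, and enumerate the clopen subsets of $Z$ as $G_1,G_2,\ldots$. For almost every $t$, the numbers $(R^*1_{\{\zeta\in G_n\}})(t)$ form a finitely additive probability on the clopen sets. By compactness it extends to a Borel probability $\pi_t$ on $Z$, and
$$\int_0^1\varphi(t)\pi_t(G)\,dt=\int_{\{\zeta\in G\}}R\varphi\,d\lambda\tag{A.6}$$
for all Borel $G$. Disintegration gives $dt\,\pi_t(dz)=\lambda_0(dz)\,\tilde\nu_z(dt)$ with finite measures $\tilde\nu_z$, and then $R\varphi(s)=\int\varphi\,d\tilde\nu_{\zeta(s)}$.

By martingale convergence, the absolutely continuous part of $\pi_t$ with respect to $\lambda_0$ has a density that is jointly measurable in $(t,z)$. If the singular part vanished for almost every $t$, this density would be a Bochner measurable function representing $R$. So there are $a>0$ and a Borel set $T$ of positive measure such that the singular part of $\pi_t$ has mass greater than $8a$ for all $t\in T$.

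Let $m$ be normalized Lebesgue measure on $T$. Let $\nu_s$ be the restriction of $\tilde\nu_{\zeta(s)}$ to $T$, divided by the measure of $T$. Under the probability $\lambda(ds)\nu_s(dt)$, the variable $t$ has law $m$, and the conditional law of $\zeta(s)$ given $t$ is $\pi_t$. Moreover,
$$\Big(s\mapsto\int f\,d\nu_s\Big)\in D\quad\text{for every probability density }f\text{ with respect to }m.\tag{A.7}$$

Let $Q$ be the compact convex set of Borel probabilities on $Z$, with the topology of weak convergence. We claim that, for each $q\in Q$,
$$\text{for }m\text{-almost every }t\text{ there is an }n\text{ with }\tfrac12\pi_t(G_n)-q(G_n)>2a.\tag{A.8}$$
Let $N$ be a $\lambda_0$-null set carrying the singular part of $q$. By (A.6), $\pi_t(N)=0$ for almost every $t$. For such $t\in T$, choose a $\lambda_0$-null set $N_t$ with $\pi_t(N_t)>8a$. Then $q(N_t\setminus N)=0$ and $\pi_t(N_t\setminus N)>8a$. Approximating $N_t\setminus N$ by a clopen set in the measure $\pi_t+q$ proves (A.8).

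*Step 2: the utilities.* For an unordered pair $\theta=\{t,t'\}$ of points of $T$, put $\pi_\theta=(\pi_t+\pi_{t'})/2$. Let $\psi:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,a]$ and equal to $1$ on $[2a,\infty)$. Define
$$h_n(\theta,q)=\psi\big(\pi_\theta(G_n)-q(G_n)\big),\qquad\alpha_n=h_n\prod_{j<n}(1-h_j).$$
On $K=Q\times[0,1]^{\mathbb N}$ define
$$f_\theta(q,x)=\sum_n\alpha_n(\theta,q)\,x_n\in[0,1].$$
This function is jointly measurable. Fix $q$. By (A.8), for almost every $t'$ and *every* $t$, some $h_n(\theta,\cdot)$ equals $1$ on a neighborhood of $q$. For these $\theta$ the series terminates on that neighborhood, $\sum_n\alpha_n(\theta,q)=1$, and $f_\theta$ is continuous at every point $(q,x)$.

Fix $q_0\in Q$. Choose a coding $\kappa:C\to K$ with $\kappa(0)=(q_0,(0,0,\ldots))$ and $\kappa(1)=(q_0,(1,1,\ldots))$, and put $u_\theta=f_\theta\circ\kappa$.

*Step 3: the preference relation.* For each bounded symmetric probability density $\varphi$ with respect to $m\otimes m$, let
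$$v_\varphi(s,c)=\int\!\!\int\varphi(t,t')\,u_{\{t,t'\}}(c)\,m(dt')\,\nu_s(dt).$$
By Step 2 and dominated convergence, $v_\varphi(s,\cdot)$ is continuous at every $c$. Also $0=v_\varphi(s,0)\le v_\varphi(s,c)\le v_\varphi(s,1)$, and $v_\varphi(\cdot,1)\in D$ by (A.7). So the $v_\varphi$ form a convex set of s.d.e.u. functions. Let $\succsim$ be the relation they represent. It satisfies A1–A5, with A3 following from dominated convergence.

Every $v\in\mathcal V^*$ lies in the norm closure of this set. Otherwise, separation in $\mathcal L$ and subtraction of a multiple of $\mathbf I$ would give $\mathbf B\in\mathcal B$ with $U_{v_\varphi}(\mathbf B)\ge0>U_v(\mathbf B)$ for all $\varphi$. Hence all priors of $\succsim$ lie in $D$.

To verify A6\*, draw $(s,t)$ from $\lambda(ds)\nu_s(dt)$ and draw $t'$ independently from $m$. Put $\theta=\{t,t'\}$ and
$$L(\mathbf B)=\mathbb E\Big[\int u_\theta\,d\mathbf B(s)\ \Big|\ \theta\Big].$$
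Then $U_{v_\varphi}(\mathbf B)=\mathbb E[\varphi L(\mathbf B)]$, so $\mathbf B\in\mathcal B^*$ if and only if $L(\mathbf B)\ge0$ almost surely. Furthermore,
$$L(\mathbf I)=1,\qquad L(E\mathbf b)=\Pr(E\mid\theta)L(\mathbf b).$$
The hypotheses of A6\* give $0\le\rho\Pr(F\mid\theta)\le\Pr(E\mid\theta)$. Therefore $L(\mathbf B+\rho F\mathbf b)$ lies between $L(\mathbf B)$ and $L(\mathbf B+E\mathbf b)$, and so it is nonnegative.

*Step 4: failure of state-independence.* Let $p$ be any density on $S$, and let $q$ be the law of $\zeta$ under $p$. Put $x_n(s)=1_{G_n}(\zeta(s))$, and let $\mathbf X$ yield the sure consequence $\iota(q,x(s))$ in state $s$. Because $t$ and $t'$ are exchangeable, the conditional law of $\zeta(s)$ given $\theta$ is $\pi_\theta$. Therefore
$$L(\mathbf X-\mathbf X^p)=\sum_n\alpha_n(\theta,q)\big[\pi_\theta(G_n)-q(G_n)\big]\ge a\quad\text{almost surely}.$$
The inequality holds because the weights sum to $1$ and vanish unless the bracket exceeds $a$. Thus $\mathbf X-\mathbf X^p-a\mathbf I\in\mathcal B^*$.

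A pair with prior $p$ assigns this element the value $-a$, so it does not agree with $\succsim$. For $v\in\mathcal V^*$, taking $p=p_v$ gives
$$a\le U_v(\mathbf X)-U_v(\mathbf X^p)=U_{v-p_v\otimes u_v}(\mathbf X)\le\Delta(v).$$

In the example of Section 4, $R$ is the identity, $T=[0,1]$, and $\pi_t$ is the point mass at the binary expansion of $t$. There (A.8) holds with $a=1/8$, because $q$ has only countably many atoms. □

PROOF OF THE COROLLARY. If $S$ is countable, then $L^1(\lambda)$ is finite dimensional or isometric to $\ell^1$. Under A7 the priors are uniformly countably additive, so their closure is weakly compact [8, IV.8.9]. In both cases Theorem 3(i) shows that (a) implies (c) and (d). Clearly (b) implies (a), and each of (c) and (d) implies A1, A2, A4 and A5. It remains to derive A6\*.

Under its hypotheses, every prior $p$ in the representation satisfies $0\le\rho p(F)\le p(E)$. A pair therefore values $\mathbf B+\rho F\mathbf b$ between $\mathbf B$ and $\mathbf B+E\mathbf b$, which settles case (c).

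In case (d), use the bound $|U_v(G\mathbf b)-p_v(G)U_v(\mathbf b)|\le\varepsilon\|\mathbf b\|$ for $G=E,F$. The same argument gives
$$\mathbf B+\rho F\mathbf b+(1+\rho)\varepsilon\|\mathbf b\|\mathbf I\in\mathcal B^*.$$
Let $\varepsilon\to0$ and apply A3.

Finally, suppose that no reference measure is given. Neither (A.3) nor Lemma 1 uses one. By A7, the probabilities $E\mapsto w(E\mathbf I)$, $w\in\mathcal W$, are uniformly countably additive. They are therefore dominated by a single probability $\lambda$ [8, IV.9.1–2]. If $\mathbf X=\mathbf Y$ outside a $\lambda$-null event $E$, then (A.3) gives $|w(\mathbf X-\mathbf Y)|\le w(E\mathbf I)=0$ for all $w\in\mathcal W$. So $\mathbf X$ and $\mathbf Y$ are indifferent, and the setting of Section 2 applies. □

PROOF OF THE PROPOSITION. By A8 and the Arzelà–Ascoli theorem, the closure of $\{u_v:v\in\mathcal V^*\}$ is compact and convex, so it has the RNP. Given $\mathbf B\notin\mathcal B^*$, repeat the proof of Lemma 2 with this set in place of $D_0$. The perturbation is now a small constant element of $\mathcal B$. We obtain $u\in\mathcal U$ and, in place of (A.4),
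$$|w(\mathbf H_c-\mathbf H_0)-u(c)|\le\eta+M\sigma(w)\qquad(c\in C,\ w\in\mathcal W).$$
At extreme points,
$$\sum_i|w(E_i\mathbf b_i)-w(E_i\mathbf I)u(c_i)|=\sum_iw(E_i\mathbf I)\,|w(\mathbf b_i)-u(c_i)|\le\eta+M\sigma(w).$$
The bound on the leftmost expression extends to $\mathcal W$ by the Krein–Milman theorem. As before, there are $v_n\in\mathcal V^*$ with $\|v_n-p_{v_n}\otimes u\|\to0$ and $\limsup U_{v_n}(\mathbf B)<0$. Integration over $S$ gives $u_{v_n}\to u$ uniformly, so $\Delta(v_n)\to0$. □

PROOF OF THEOREM 4. Given $\mathbf B\notin\mathcal B^*$, take $p$ and $v_n$ from Lemma 2 and write $u_n=u_{v_n}$. In cases (a)–(d), a subsequence of $(u_n)$ converges pointwise to a function $u$ of the stated kind:

- In (a), use the Arzelà–Ascoli theorem.
- In (b), use a diagonal argument.
- In (c), use Helly's selection theorem.
- In (d), the uniformly bounded concave functions $u_n$ are locally equi-Lipschitz on the relative interior of each of the finitely many faces of $C$.

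Along this subsequence, bounded convergence gives $U_{v_n}(\mathbf X)\to\int u\,d\mathbf X^p$ for every lottery $\mathbf X$.

In case (e), put $u(c)=\Lambda((u_n(c))_n)$. This function is universally measurable, and
$$\int u\,d\mathbf X^p=\Lambda\Big(\Big(\int u_n\,d\mathbf X^p\Big)_n\Big)=\Lambda\big((U_{v_n}(\mathbf X))_n\big).$$
In every case the resulting integral pair agrees with $\succsim$ and is negative at $\mathbf B$. □

PROOF OF THEOREM 5. Let $K=\{f\in L^\infty[0,1]:0\le f\le1\}$ with the weak\* topology. Choose a coding $\kappa:C\to K$ with $\kappa(0)=0$ and $\kappa(1)=1$. For a signed measure $\ell$ on $C$, let $\beta(\ell)=\int\kappa\,d\ell$ be the weak\* integral. Put $p_t=(1-t)p_0+tp_1$. Let $\succsim$ be represented by the s.d.e.u. functions
$$v_\varphi(s,c)=\int_0^1\varphi(t)\,p_t(s)\,\kappa(c)(t)\,dt,$$
where $\varphi$ ranges over the probability densities on $[0,1]$. Then $\mathbf B\in\mathcal B^*$ if and only if
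$$L(\mathbf B)(t)\equiv(1-t)\beta(\mathbf B^{p_0})(t)+t\beta(\mathbf B^{p_1})(t)\ge0\quad\text{for almost every }t.$$
Here $L(\mathbf I)=1$ and $L(E\mathbf b)(t)=p_t(E)\beta(\mathbf b)(t)$. As in Step 3 of the proof of Theorem 3(ii), A1–A5 and A6\* hold and all priors lie in $[p_0,p_1]$. Axiom A7 follows from $p_t\le p_0+p_1$.

Suppose that an integral pair, with prior $p$ and utility $u$, agrees with $\succsim$. Constant lotteries with the same value of $\beta$ are indifferent. Hence $\int u\,d\ell=\Phi(\beta(\ell))$ for an affine function $\Phi:K\to[0,1]$ with $\Phi(0)=0$ and $\Phi(1)=1$. This function extends to a positive linear functional on $L^\infty[0,1]$.

Choose $E$ with $p_0(E)\ne p_1(E)$, and put $h(t)=p_t(E)$. For $f\in K$, the elements $E(\mathbf H_{\iota(f)}-\mathbf H_0)$ and $\mathbf H_{\iota(hf)}-\mathbf H_0$ have the same image under $L$. Therefore
$$\Phi(hf)=p(E)\Phi(f),$$
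and by linearity this holds for all $f\in L^\infty[0,1]$. Taking $f=1$ shows that $p(E)=h(t_0)$ for some $t_0\in[0,1]$. Since $h$ is affine and nonconstant, $\Phi$ annihilates every bounded function that vanishes near $t_0$.

Let $J_n=\{t\in[0,1]:1/(n+1)<|t-t_0|\le1/n\}$, and define
$$j(x)=\sum_nx_n1_{J_n},\qquad\Lambda(x)=\Phi(j(x))\qquad(x\in\ell^\infty).$$
The functional $\Lambda$ is positive, takes the value $1$ at $(1,1,\ldots)$, and vanishes on finitely supported sequences. So it extends the ordinary limit. On $[0,1]^{\mathbb N}$ the map $j$ is continuous and $\Lambda=u\circ\iota\circ j$, so $\Lambda$ is universally measurable there.

Let $\mu$ be a Borel probability on $[0,1]^{\mathbb N}$ with mean $\bar x$, and let $\ell$ be its image under $\iota\circ j$. Then $\beta(\ell)=j(\bar x)$, and
$$\int\Lambda\,d\mu=\int u\,d\ell=\Phi(j(\bar x))=\Lambda(\bar x).$$
Thus $\Lambda$ is a medial limit.

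If $u$ were Borel, then $A\mapsto\Lambda(1_A)$ would be a Borel function on $\{0,1\}^{\mathbb N}$ that is unaffected by finite changes. By the topological zero–one law [13], it would equal a constant $r$ on a comeager set. For $k=2$ and $k=3$, a generic partition of $\mathbb N$ into $k$ labeled parts has all its parts in that set. Additivity would give $2r=1=3r$, which is impossible. □
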